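\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Xb}{\overline X}
\newcommand{\Yb}{\overline Y}
\newcommand{\cA}{\mathcal A}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\cV}{\mathcal V}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\hh}{\mathbf h}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\tr}{tr}

\title{Real and complex weight filtrations}
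\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the relation between the weight filtration of a real algebraic variety and Deligne's filtration for its complex points, a problem posed by McCrory and Parusi\'nski. For every variety the real filtration is the localization of the equivariant Deligne filtration. For a quasi-projective complex variety regarded as a real variety, the two filtrations coincide. We deduce Smith--Thom inequalities with weights. We also construct a two-variable additive invariant of real algebraic sets that refines the virtual Poincar\'e polynomial.
\end{abstract}

\maketitle

We show that the weight filtration of a real variety is determined by Deligne's filtration for its complex points, once complex conjugation is taken into account. Let $X$ be a variety over $\R$, let $G$ be the group generated by conjugation, and write $H^*(BG)=\Z_2[\omega]$. For large $m$, Smith theory identifies the equivariant cohomology $H^m_G(X(\C))$ with $\bigoplus_k H^k(X(\R))\,\omega^{m-k}$. The first group carries Deligne's filtration \cite{D}, and the second carries the filtration of McCrory and Parusi\'nski \cite{MP2}. We prove (Theorem \ref{main}) that for all $a$,
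$$
W_{m+a}H^m_G(X(\C))=\bigoplus_k W_{k+a}H^k(X(\R))\,\omega^{m-k}.
$$
The variety may be both singular and noncompact, and the two weight spectral sequences correspond in the same way. In the other direction, Deligne's filtration modulo 2 is a special case of the real one (Theorem \ref{weil}). These results solve the problem raised in \cite[\S7]{MP2}.

For compact varieties the formula follows directly from Smith theory. The difficulty is at infinity. There Deligne's filtration measures the degree of cohomology classes on a torus $(S^1)^l$, while the real filtration measures the degree of polynomial functions on $\{1,-1\}^l$. Restriction of cochains does not carry one filtration to the other, and singular varieties require a comparison that is functorial on cochains. We obtain one from the \emph{unoriented} real blowup of the complex divisor at infinity.

As a consequence we bound the real cohomology in any range of large weights by complex data in the same range (Theorem \ref{floyd}). We also show that Deligne's degeneration theorem passes to the real points of suitable maximal varieties (Theorem \ref{degenerate}). Finally we construct a polynomial $\hh(X;s,t)$ that is additive and multiplicative and depends only on the real algebraic set $X(\R)$ (Theorem \ref{measure}). Its value at $(u,1)$ is the virtual Poincar\'e polynomial \cite{MP0}. For varieties built from maximal varieties without 2-torsion, its values at $(u,u)$ and $(u,-u)$ are Deligne's rational weight polynomial and the corresponding trace of conjugation (Theorem \ref{trace}). We do not characterize the pairs of filtered groups that occur as real and complex cohomology.

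The real weight filtration was proposed by Totaro \cite{T} and constructed in \cite{MP1,MP2} by the method of Guill\'en and Navarro Aznar \cite{GN}. Ruimy \cite{R} showed that it is a realization of Bondarko's motivic weight filtration. The real and complex theories have been compared for toric varieties \cite{BFMH} and for hyperplane arrangements \cite{P,SY}. The case of the coordinate arrangement is the local computation in our proof. The polynomial $\hh$ is built from Kalinin's filtration \cite{K}. Closely related invariants of a single involution occur in \cite{BW,H,M}. The new point is their additivity and their independence of the complexification.

Section \ref{complexes} recalls the two weight complexes in the language of sheaves. Section \ref{blowup} contains the main construction, and section \ref{comparison} the comparison theorems. The inequalities are proved in section \ref{inequalities}. Section \ref{hodge} treats the polynomial $\hh$, and section \ref{examples} gives examples.

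A \emph{variety} is a reduced separated scheme of finite type, over $\R$ unless we say otherwise. Coefficients are in $\Z_2=\Z/2\Z$ unless they are displayed, and $\sigma$ denotes conjugation. A variety is \emph{maximal} if $\dim H^*(X(\R))=\dim H^*(X(\C))$. We work with cohomology, so $W_wH^k(X(\R))$ is the annihilator of the group $\mathcal W_{-w-1}H_k$ of \cite{MP2}.

\section{The weight complexes}\label{complexes}

\subsection{The Deligne shift}
Let $K$ be a cochain complex with a finite increasing filtration $L$. Its spectral sequence has $E_1^{a,k}=H^k(L_a/L_{a-1})$, with $d_1:E_1^{a,k}\to E_1^{a-1,k+1}$. The \emph{Deligne shift} of $L$ is
$$
W_wK^k=\{x\in L_{w-k}K^k\ |\ dx\in L_{w-k-1}K^{k+1}\}.
$$
By \cite[II, 1.3.4]{D},
\begin{equation}\label{shift}
H^k(\Gr^W_wK)=E_2^{w-k,k},\qquad W_wH^k(K)=\im[H^k(L_{w-k})\to H^k(K)].
\end{equation}
We call a filtered map a \emph{weak equivalence} if it is an isomorphism on $E_2$. Equivalently, it is a filtered quasi-isomorphism for $W$.

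\begin{lem}\label{criterion}
A filtered map that induces isomorphisms on all the groups $\im[H^k(L_a)\to H^k(L_{a+1})]$ is a weak equivalence.
\end{lem}

\begin{proof}
These groups and the $E_2$ term form the derived exact couple of the filtration. Apply the five lemma.
\end{proof}

Given a finite cubical diagram of filtered complexes, let $K^{(q)}$ be the sum of its terms of level $q$. We filter the total complex by $L_a\Tot=\bigoplus_qL_{a+q}K^{(q)}[-q]$. The maps of the diagram lower this filtration by one, so
\begin{equation}\label{total}
W_w\Tot=\bigoplus_q W_wK^{(q)}[-q].
\end{equation}
Hence a termwise weak equivalence of diagrams induces a weak equivalence of total complexes.

If $G$ acts on a complex $K$ that is bounded below, we put
$$
K_G=K[\omega],\qquad \widehat K=K[\omega,\omega^{-1}],
$$
with $\deg\omega=1$ and differential $d+\omega(1+\sigma)$. Thus $H^*(K_G)=H^*_G(K)$ and $H^*(\widehat K)=H^*_G(K)[\omega^{-1}]$. An invariant filtration $L$ extends to these complexes coefficientwise. After the Deligne shift, $\omega$ has weight one. The exact sequence
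\begin{equation}\label{gysin}
H^{k-1}_G(K)\stackrel{\omega}\longrightarrow H^k_G(K)\longrightarrow H^k(K)\longrightarrow H^k_G(K)\stackrel{\omega}\longrightarrow H^{k+1}_G(K)
\end{equation}
shows that the $\Z_2[\omega]$-module $H^*_G(K)$ needs at most $\dim H^k(K)$ generators in degree $k$.

\subsection{The complex weight filtration}
A \emph{good pair} $(\Xb,X)$ consists of a smooth projective variety $\Xb$ and the complement $X$ of a divisor $D=\bigcup_{i\in I}D_i$, where the $D_i$ are smooth, are defined over the ground field, and meet transversely. Its \emph{strata} are the varieties $D_J=\bigcap_{i\in J}D_i$, including $D_\emptyset=\Xb$.

By \cite[\S2.3]{GN}, a cubical hyperresolution of a compactification of any variety $X$ provides a finite cubical diagram $(\Xb_\bullet,X_\bullet)$ of good pairs with an augmentation $X_\bullet\to X$. We call this diagram a \emph{resolution} of $X$. The augmentation satisfies cohomological descent on complex points and on real points.

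For a good pair let $j:X(\C)\to\Xb(\C)$ be the inclusion. The \emph{Leray filtration} is
$$
L_a=R\Gamma(\Xb(\C),\tau_{\le a}Rj_*\Z_2).
$$
Its $a$th graded piece has cohomology $\bigoplus_{|J|=a}H^{*-a}(D_J(\C))$. Throughout, derived functors are computed with the Godement resolution $\cG$, so they are strictly functorial. For any $X$, the total complex of a resolution defines Deligne's filtration of $H^*(X(\C))$ by \eqref{shift}. This filtration and the numbers
$$
e_\C^{k,w}(X)=\dim H^k(\Gr^W_w\Tot)
$$
do not depend on the resolution \cite{GN,CG}. The complex $\Tot_G$ defines in the same way the weight filtration of $H^*_G(X(\C))$. For the latter we may use any resolution, and we do not assume independence of this choice.

\begin{rem}\label{torsion}
Deligne proved that with rational coefficients the spectral sequence degenerates at $E_2$ \cite{D}. Suppose that for some resolution the integral $E_1$ and $E_2$ terms have no 2-torsion. By universal coefficients,
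$$
e^{k,w}_\C(X)=\dim\Gr^W_wH^k(X(\C);\Q),
$$
and the spectral sequence modulo 2 also degenerates at $E_2$.
\end{rem}

\subsection{The real weight filtration}
Let $M$ be a smooth manifold and let $B\subset M$ be a union of hypersurfaces with normal crossings, locally given by $r_1\cdots r_l=0$. Let $h_i$ be the function equal to $1$ where $r_i<0$ and to $0$ where $r_i>0$. The direct image $\cV$ of the constant sheaf on $M\setminus B$ has as stalk the algebra of functions on $\{1,-1\}^l$, with basis $h_J=\prod_{i\in J}h_i$. The higher direct images vanish. Let $\cV_a\subset\cV$ be the sheaf of functions that are locally polynomials of degree at most $a$ in the $h_i$. For a good pair we write $\cV^\R_a$ for these sheaves on $(\Xb(\R),D(\R))$.

\begin{lem}\label{sheafmodel}
Let $F^*$ be the corner filtration \cite[\S1]{MP2} of the semialgebraic chains of the corner compactification $X'$ of $X(\R)$. The dual complex, filtered by the annihilators of the $F^{a+1}$, is naturally filtered quasi-isomorphic to $R\Gamma(\Xb(\R),\cV^\R)$, filtered by the $\cV^\R_a$.
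\end{lem}

\begin{proof}
To an open set $U\subset\Xb(\R)$ assign the cochains on the part of $X'$ over $U$ that vanish on $F^{a+1}$. This is a filtered complex of presheaves, natural in the pair by \cite[Theorem 3.3]{MP2}. By \cite[Proposition 1.8]{MP2}, whose proof is local on $\Xb(\R)$, its $a$th graded piece is the complex of cochains of $\bigsqcup_{|J|=a}D_J(\R)\cap U$.

By induction on $a$, the associated complex of sheaves has cohomology only in degree zero, and the global cochains compute its hypercohomology. By \cite[Lemma 1.6]{MP2}, the cohomology sheaf consists of the functions that annihilate, on each fiber $\{1,-1\}^l$, the $(a+1)$st power of the augmentation ideal. These are the polynomials of degree at most $a$.
\end{proof}

The real weight complex of any variety is the total complex of the Deligne shifts of the corner complexes of a resolution \cite[\S7]{MP2}. By Lemma \ref{sheafmodel} and \eqref{total}, we may compute it with the sheaves $\cV^\R_a$. We write $e^{k,w}_\R(X)$ for the dimension of $H^k(\Gr^W_w)$ of this complex.

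\section{The real blowup of the divisor at infinity}\label{blowup}

In this section we put a second filtration on the cochains of the complex points of a good pair. It restricts to the corner filtration, and it is weakly equivalent to the Leray filtration.

\subsection{Construction}
Let $(\Xb,X)$ be a good pair, and let $s_i$ be the section of the line bundle $\mathcal O(D_i)$ that defines $D_i$. Let $X^\flat$ be the space of tuples $(x,(\lambda_i)_{i\in I})$, where $x\in\Xb(\C)$ and $\lambda_i$ is a \emph{real} line through the origin of the complex line $\mathcal O(D_i)_x$, with $s_i(x)\in\lambda_i$. Let $\pi:X^\flat\to\Xb(\C)$ be the projection.

If $D$ is given locally by $z_1\cdots z_l=0$, then $\pi$ replaces each coordinate $z_i$ by a point of a M\"obius band:
$$
z_i=r_i\theta_i,\qquad (r_i,\theta_i)\in(\R\times S^1)/\pm1.
$$
So $X^\flat$ is a closed manifold, and $X(\C)$ is the complement of the normal crossing hypersurfaces $r_i=0$. Let $\cV^\flat_a$ be the corresponding sheaves.

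Conjugation acts on $X^\flat$. Taking each $\lambda_i$ to be the set of real vectors gives an embedding $\iota:\Xb(\R)\to X^\flat$ into the fixed point set. Along this embedding $r_i=\pm z_i$, so restriction of functions maps $\cV^\flat_a$ to $\iota_*\cV^\R_a$.

\begin{lem}\label{functorial}
A morphism of good pairs $f:(\Xb,X)\to(\Yb,Y)$ extends uniquely to a continuous map $X^\flat\to Y^\flat$. This map commutes with $\sigma$, $\pi$ and $\iota$, and pullback by it preserves the sheaves $\cV^\flat_a$.
\end{lem}

\begin{proof}
Let $z'=r'\theta'$ be a local equation of a branch of $\Yb\setminus Y$. The holomorphic function $z'\circ f$ vanishes only on $D(\C)$, so it equals $u\prod z_i^{a_i}$ with $u$ a unit. Hence
$$
(r',\theta')=\pm\Bigl(|u|\prod r_i^{a_i},\ \frac u{|u|}\prod\theta_i^{a_i}\Bigr).
$$
This defines the extension. It also shows that the function $h'$ associated to $r'$ pulls back locally to $\sum a_ih_i$ plus a constant, so degrees do not increase. Uniqueness and the commutation relations follow by density.
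\end{proof}

The complex of $G$-sheaves $\cA=\pi_*\cG\cV^\flat$ is naturally quasi-isomorphic to $Rj_*\Z_2$. It has three filtrations:
$$
V_a\cA=\pi_*\cG\cV^\flat_a,\qquad L_a\cA=\tau_{\le a}\cA,\qquad (V\cap L)_a\cA=\tau_{\le a}V_a\cA.
$$
To make them finite we set all three equal to $\cA$ for $a\ge N$. Here $N$ is a fixed bound for the number of boundary divisors of the finitely many pairs under consideration. Put
$$
K=\Gamma(\Xb(\C),\cG\cA),\qquad R=\Gamma(\Xb(\R),\cG\cG\cV^\R).
$$
Then $K$ inherits the three filtrations, and $R$ inherits a filtration $V$. By Lemma \ref{functorial} we have a strictly natural diagram of filtered $G$-complexes
\begin{equation}\label{zigzag}
(K,L)\longleftarrow(K,V\cap L)\longrightarrow(K,V)\stackrel{\rho}\longrightarrow(R,V).
\end{equation}
The first two maps are the identity of $K$, the map $\rho$ is restriction along $\iota$, and $G$ acts trivially on $R$.

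\subsection{Splitting}
The next decomposition is not natural in the pair. We use it only to check that the natural maps \eqref{zigzag} give weak equivalences.

\begin{prop}\label{split}
In the filtered derived category of $G$-sheaves on $\Xb(\C)$ there is an isomorphism $(\cA,V)\cong\cP\oplus\cZ$ such that

(1) $\Gr_a\cP$ has cohomology sheaves only in degree $a$;

(2) $\cZ$ has an equivariant contracting homotopy that maps $\cZ_a$ to $\cZ_{a+1}$.
\end{prop}

\begin{proof}
First suppose that $I$ has one element. Then $V_0\cA=R\pi_*\Z_2$ and $V_1\cA=Rj_*\Z_2$. Each of these complexes has cohomology sheaves $\Z_2$ in degree $0$ and $\Z_{2,D}$ in degree $1$, where $\Z_{2,D}$ is the constant sheaf on $D(\C)$. In degree $1$ the inclusion $V_0\subset V_1$ induces the restriction from $H^1$ of a M\"obius band to $H^1$ of the complement of its core. This is multiplication by $2$, and hence it is zero.

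The connecting map $\Z_{2,D}[-1]\to\Z_2[1]$ of $V_0\cA$ factors through this zero map, by naturality. Thus $V_0\cA\cong\Z_2\oplus\mathcal N$, with $\mathcal N=\Z_{2,D}[-1]$. Every map $\mathcal N\to Rj_*\Z_2$ is zero, by adjunction. A complex with a two-step filtration is determined, up to filtered quasi-isomorphism, by the arrow $V_0\to V_1$ in the derived category. Therefore $(\cA,V)$ is the sum of
$$
\cP=(\Z_2\subset Rj_*\Z_2)\quad\text{and}\quad \cZ=(\mathcal N\subset\operatorname{Cone}(\operatorname{id}_{\mathcal N})),
$$
each with steps $0$ and $1$. These satisfy (1) and (2).

In general $X^\flat$ is the fiber product over $\Xb(\C)$ of the blowups of the individual divisors $D_i$, and $\cV^\flat$ is the filtered tensor product of the pullbacks of their sheaves. The K\"unneth formula for proper maps gives
$$
(\cA,V)\cong\bigotimes_{i\in I}(\cP^{(i)}\oplus\cZ^{(i)}).
$$
The summand $\cP=\bigotimes\cP^{(i)}$ has graded pieces $\bigoplus_{|J|=a}\Z_{2,D_J}[-a]$. Every other summand has a factor $\cZ^{(i)}$, which supplies the required homotopy.
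\end{proof}

\begin{prop}\label{key}
(1) The first two maps of \eqref{zigzag} are weak equivalences, and they remain so when $K$ is replaced by $K_G$ or $\widehat K$.

(2) The map $\rho:(\widehat K,V)\to(\widehat R,V)$ is a weak equivalence.
\end{prop}

\begin{proof}
(1) The isomorphism of Proposition \ref{split} decomposes all three filtrations. On $\cP$ the inclusions
$$
\tau_{\le a}\cP\supset\tau_{\le a}\cP_a\subset\cP_a
$$
are quasi-isomorphisms, by property (1). On $\cZ$ the homotopy lowers degrees, so for each of the three filtrations it is a null-homotopy of the inclusion of the $a$th step in the next. Thus in ordinary, equivariant or localized hypercohomology, the image of the $a$th step in the next comes entirely from $\cP$. Lemma \ref{criterion} applies.

(2) Let $i:\Xb(\R)\to\Xb(\C)$ be the inclusion. For the same reason, it suffices to show that each map $\cP_a\to i_*\cV^\R_a$ is an isomorphism on localized equivariant hypercohomology.

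We first check this on the stalk at a real point where $l$ divisors meet. The stalk of $\cP$ is the cochain complex of $T=(S^1)^l$, on which $\sigma$ acts by conjugation. The stalk of $\cP_a$ is its truncation $\tau_{\le a}$. The map $\cP\to i_*\cV^\R$ is restriction to $T^G=\{1,-1\}^l$.

The $i$th circle, with $1$ as its point at infinity, is the compactification of the sign representation. Its Thom class $\xi_i\in H^1_G(T)$ restricts to $\omega h_i$. By the Leray--Hirsch theorem, the equivariant cohomology of the truncation is free over $\Z_2[\omega]$ on the products $\xi_J$ with $|J|\le a$. These restrict to $\omega^{|J|}h_J$, and the $h_J$ with $|J|\le a$ are a basis of the stalk of $\cV^\R_a$. So the map of stalks becomes an isomorphism when $\omega$ is inverted.

Now consider the cone of $\cP_a\to i_*\cV^\R_a$. Its equivariant cohomology over each orbit vanishes above a fixed degree. We have just seen this for fixed points, and for free orbits it holds because the cone is bounded. Since $\Xb(\C)/G$ has finite dimension, the Leray spectral sequence over this quotient shows that the equivariant hypercohomology of the cone vanishes in large degrees. Its localization is therefore zero.
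\end{proof}

\section{Comparison of the weight filtrations}\label{comparison}

\begin{thm}\label{main}
Let $X$ be any variety over $\R$. Restriction to the real points is an isomorphism of filtered groups
$$
H^*_G(X(\C))[\omega^{-1}]\stackrel{\approx}\longrightarrow H^*(X(\R))[\omega,\omega^{-1}],
$$
where $\omega$ has weight one. In other words, for all large $m$ and all $a$, it identifies
$$
W_{m+a}H^m_G(X(\C))\quad\text{with}\quad\bigoplus_kW_{k+a}H^k(X(\R))\,\omega^{m-k}.
$$
Moreover, from $E_2$ on, the localization of the equivariant weight spectral sequence is isomorphic to the real weight spectral sequence tensored with $\Z_2[\omega,\omega^{-1}]$.
\end{thm}

\begin{proof}
Apply \eqref{zigzag} to a resolution of $X$, and now let $K$ and $R$ denote the total complexes. By Proposition \ref{key} and \eqref{total}, all the maps
\begin{equation}\label{totalzigzag}
(\widehat K,L)\longleftarrow(\widehat K,V\cap L)\longrightarrow(\widehat K,V)\stackrel{\rho}\longrightarrow(\widehat R,V)
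\end{equation}
are weak equivalences. The first complex is the localized equivariant Deligne complex. Since $G$ acts trivially on $R$, the last is the real weight complex tensored with $\Z_2[\omega,\omega^{-1}]$. The augmentation identifies the induced map in cohomology with restriction from $X(\C)$ to $X(\R)$.

Finally, the finitely many modules $H^*_G(L_aK)$ are finitely generated by \eqref{gysin}. So localization does not change them in large degrees.
\end{proof}

Without localization, \eqref{zigzag} and Proposition \ref{key}(1) give the following.

\begin{cor}\label{restriction}
The restriction map $H^k(X(\C))\to H^k(X(\R))$ preserves the weight filtrations.
\end{cor}

A quasi-projective complex variety $Y$ can be regarded as a real variety. Its Weil restriction $X$ has complexification $Y\times Y^\sigma$ and real points $X(\R)=Y(\C)$.

\begin{thm}\label{weil}
The real weight filtration of $H^*(X(\R))$ is Deligne's filtration of $H^*(Y(\C))$.
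\end{thm}

\begin{proof}
The composition $X(\R)\to X(\C)\to Y(\C)$ of the inclusion and the first projection is the identity. By Corollary \ref{restriction}, each step of Deligne's filtration is contained in the corresponding step of the real filtration.

For the opposite inclusion, choose a resolution $(\Yb_\bullet,Y_\bullet)$ over $\C$, and let $X_S$ be the Weil restriction of its term $Y_S$. Blow up the Weil restriction of $\Yb_S$ along the Weil restrictions of its boundary divisors. This gives a good compactification of $X_S$ whose real locus is $Y_S^\flat$. By resolving closures of graphs, one term of the diagram at a time, we find good compactifications $\Xb_S$ that dominate these and form a diagram. By Lemma \ref{functorial} we obtain a map of diagrams of filtered complexes
$$
R\Gamma(Y^\flat_\bullet,\cV^\flat)\longrightarrow R\Gamma(\Xb_\bullet(\R),\cV^\R).
$$
It is a termwise weak equivalence, because the real weight complex is independent of the compactification \cite[Theorem 7.1]{MP2}. By Proposition \ref{key}(1), the cohomology of either total complex is $H^*(Y(\C))$ with Deligne's filtration.

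The same theorem of \cite{MP2} says that the real weight complex is functorial for diagrams. Thus the augmentation $X_\bullet\to X$ induces a filtered map from $H^*(X(\R))$ to the cohomology of the total complex. This map is the identity of $H^*(Y(\C))$.
\end{proof}

In particular Deligne's filtration modulo 2 is preserved by every map of complex affine varieties that is polynomial in the coordinates and their conjugates.

\section{Smith--Thom inequalities with weights}\label{inequalities}

Floyd's inequality \cite{F} bounds the cohomology of $X(\R)$ in degrees at least $i$ by that of $X(\C)$ in the same degrees. The following theorem does this for degrees and weights together. Under the hypothesis of Remark \ref{torsion}, its right hand sides are sums of Deligne's rational weight numbers.

\begin{thm}\label{floyd}
For every variety $X$ over $\R$ and all integers $i$ and $j$,
\begin{equation}\label{upper}
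\sum_{k\ge i,\ w\ge j}\dim\Gr^W_wH^k(X(\R))\ \le\sum_{k\ge i,\ w\ge j}e^{k,w}_\C(X).
\end{equation}
If $X$ is smooth and quasi-projective, of pure dimension $n$, then also
\begin{equation}\label{lower}
\sum_{k\le i,\ w\le j}\dim\Gr^W_wH^k(X(\R))\ \le\sum_{k\le i+n,\ w\le j+n}e^{k,w}_\C(X).
\end{equation}
\end{thm}

\begin{proof}
Let $K$ and $R$ be the total complexes above, and let $W$ be the Deligne shift of $V$ on each. The subcomplexes $W_wK$ are $G$-invariant, and $\dim H^k(\Gr^W_wK)=e_\C^{k,w}$ by Proposition \ref{key}(1). Put
$$
K'=\tau_{\ge i}(K/W_{j-1}K),\qquad R'=\tau_{\ge i}(R/W_{j-1}R).
$$
Since $\rho$ preserves $V$, it induces an equivariant map $K'\to R'$. Thus the composition
$$
H^*(\widehat K)\longrightarrow H^*(\widehat R)\longrightarrow H^*(\widehat{R'})
$$
factors through $H^*(\widehat{K'})$. The first map is an isomorphism. The rank of the second over $\Z_2[\omega,\omega^{-1}]$ is the left side of \eqref{upper}. By \eqref{gysin} the rank of $H^*(\widehat{K'})$ is at most $\dim H^*(K')$, which is at most the right side of \eqref{upper}.

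This argument applies to any finite cubical diagram of good pairs. For smooth $X$, choose a good compactification and apply it to the diagram of strata $J\mapsto(D_J,D_J)$. We obtain \eqref{upper} for cohomology with compact supports. On real points, Poincar\'e duality exchanges degree and weight $(k,w)$ with $(n-k,n-w)$ \cite[Theorem 2.4]{MP2}. On complex points the $E_1$ term of this diagram is dual to the $E_1$ term of the Leray filtration, which exchanges $(k,w)$ with $(2n-k,2n-w)$. The inequality for $(n-i,n-j)$ is therefore \eqref{lower}.
\end{proof}

\begin{cor}
Let $(\Xb,X)$ be a good pair. Suppose that at a real point where exactly $l$ boundary divisors meet, some connected component of $X(\R)$ occupies an odd number of the $2^l$ orthants. Then $e_\C^{k,w}(X)\ne0$ for some $k$ and some $w\ge l$.
\end{cor}

\begin{proof}
The characteristic function of the component has degree $l$ at this point. So it does not lie in $W_{l-1}H^0(X(\R))=\Gamma(\cV^\R_{l-1})$. Apply \eqref{upper}.
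\end{proof}

The real weight spectral sequence need not degenerate \cite{MP1}. Theorem \ref{main} gives a way to control it by Hodge theory.

\begin{thm}\label{degenerate}
Suppose that $X$ has a resolution all of whose strata are maximal. Then for every integer $a$,
\begin{equation}\label{diagonal}
\sum_k e^{k,k+a}_\R(X)\le\sum_ke^{k,k+a}_\C(X).
\end{equation}
Suppose also that $X$ is maximal and that its complex weight spectral sequence degenerates at $E_2$, for example by Remark \ref{torsion}. Then the real weight spectral sequence degenerates at $E_2$, and for every $a$,
$$
\sum_k\dim\Gr^W_{k+a}H^k(X(\R))=\sum_k\dim\Gr^W_{k+a}H^k(X(\C)).
$$
\end{thm}

\begin{proof}
By \eqref{gysin}, the equivariant cohomology of a maximal variety is free over $\Z_2[\omega]$, and its reduction modulo $\omega$ is the ordinary cohomology. So the $E_1$ term of $(K_G,L)$ is a complex of finitely generated free modules, indexed by $a$, whose reduction is the $E_1$ term of $(K,L)$. By universal coefficients, the rank of its $a$th homology is at most the dimension of the $a$th homology of its reduction. By Theorem \ref{main} this is \eqref{diagonal}.

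Under the further hypotheses,
$$
\dim H^*(X(\R))\le\sum e^{k,w}_\R\le\sum e_\C^{k,w}=\dim H^*(X(\C))=\dim H^*(X(\R)).
$$
Equality in the first place is degeneration, and equality in the second forces equality in \eqref{diagonal} for every $a$.
\end{proof}

\section{Real Hodge numbers}\label{hodge}

We now record how far a real weight lies below the complex weight from which it comes. The resulting numbers turn out to depend only on the real points.

\subsection{Smooth projective varieties}
Let $Y$ be smooth and projective, of pure dimension $n$. Let $\cK_m\subset H^*(Y(\R))$ be the image of $H^m_G(Y(\C))$ under restriction, with $\omega$ set equal to $1$. This is an increasing exhaustive filtration, and $\cK_m$ is the part of degree $m$ of $H^*_G(Y(\C))$ modulo torsion. It is Kalinin's filtration. (The latter is usually defined by the localized cohomology of the truncation $\tau_{\le m}$ of the cochains. By \eqref{gysin} the equivariant cohomology of this truncation is generated in degrees at most $m$, so the definitions agree.)

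Let $w(Y)$ be the total Stiefel--Whitney class of $Y(\R)$. Kalinin's duality theorem (\cite{K}, see \cite[\S2.1]{KR}) states that
\begin{equation}\label{duality}
\cK_m^\perp=\cK_{2n-m-1}\quad\text{for the pairing}\quad\langle x,y\rangle=\int_{Y(\R)}x\,y\,w(Y)^{-1}.
\end{equation}

Put $F^p=\bigoplus_{k\ge p}H^k(Y(\R))$. We define the \emph{real Hodge numbers} of $Y$ and their generating polynomial by
$$
h^{p,q}(Y)=\dim\Gr_F^p\Gr^{\cK}_{p+q}H^*(Y(\R)),\qquad \hh(Y;s,t)=\sum h^{p,q}(Y)\,s^pt^q.
$$
Elements of $\cK_m$ have no components of degree greater than $m$, so $h^{p,q}=0$ for $q<0$. From the definition, \eqref{gysin} and \eqref{duality} we get
\begin{equation}\label{sums}
\sum_qh^{p,q}=b_p(Y(\R)),\quad \sum_{p+q=m}h^{p,q}\le b_m(Y(\C)),\quad h^{p,q}=h^{n-p,n-q}.
\end{equation}
The middle inequality is an equality for all $m$ exactly when $Y$ is maximal.

\begin{lem}\label{relations}
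(1) $\hh(Y\times Y')=\hh(Y)\,\hh(Y')$.

(2) If $b:\widetilde Y\to Y$ is the blowup of a smooth subvariety $Z$, with exceptional divisor $\widetilde Z$, then $\hh(\widetilde Y)+\hh(Z)=\hh(Y)+\hh(\widetilde Z)$.
\end{lem}

\begin{proof}
(1) The K\"unneth sequence over $\Z_2[\omega]$ splits, and its Tor term is torsion. So $\cK$ on the product is the tensor product filtration, and the same holds for $F$. Any two filtrations of a finite dimensional vector space have a common splitting, so the polynomials multiply.

(2) We may assume $\dim Z<n$. Both in equivariant cohomology and in the cohomology of the real points, $b_*b^*$ is the identity. Hence the Mayer--Vietoris sequence of the blowup splits, and
$$
\Phi:H^*(\widetilde Y)\oplus H^*(Z)\to H^*(Y)\oplus H^*(\widetilde Z),\qquad \Phi(x,z)=(b_*x,\ x|_{\widetilde Z}+b^*z),
$$
is an isomorphism in both theories.

On the real points replace $b_*$ by
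$$
b_!x=w(Y)\,b_*(w(\widetilde Y)^{-1}x),
$$
and call the resulting map $\Phi'$. The map $b_!$ is adjoint to $b^*$ for the pairings \eqref{duality}. Since $b^*$ preserves $\cK$, so do $b_!$ and $\Phi'$. Also $\Phi'$ preserves $F$ and induces $\Phi$ on $\Gr_F$, so it is an isomorphism for the filtration $F$. The equivariant isomorphism $\Phi$ shows that the spaces $\cK_m$ on the two sides have equal dimensions. Thus $\Phi'$ is an isomorphism for both filtrations.
\end{proof}

\subsection{Extension to all varieties}
Let $K_0$ be the Grothendieck ring of varieties over $\R$. By Bittner's theorem \cite{B}, it is generated as a group by the smooth projective varieties, subject only to additivity for disjoint unions and the relations $[\widetilde Y]+[Z]=[Y]+[\widetilde Z]$.

\begin{thm}\label{measure}
The polynomial $\hh$ extends uniquely to a ring homomorphism $\hh:K_0\to\Z[s,t]$. It has the following properties.

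(1) $\hh(X)$ depends only on the real algebraic variety $X(\R)$, up to biregular isomorphism.

(2) $\hh(X;u,1)$ is the virtual Poincar\'e polynomial of $X(\R)$.

(3) The image of $\hh$ is the ring of polynomials $P$ with $P(u,u^{-1})=P(u^{-1},u)$.
\end{thm}

\begin{proof}
The extension exists by Lemma \ref{relations}. Property (2) holds on generators by \eqref{sums}.

For (1), we first show by induction on dimension that $\hh(X)=0$ if $X(\R)=\emptyset$. We may assume that $X$ is a dense open subset of a smooth projective variety $Y$. If $Y$ had a real point, the real points would be Zariski dense in a component of $Y$ and would meet $X$. So $Y(\R)=\emptyset$. Then $\hh(Y)=0$ by definition, and $\hh(Y\setminus X)=0$ by induction.

Thus $\hh(X)$ does not change if we replace $X$ by the Zariski closure of its real points, and then by an open subset containing them. A biregular isomorphism of real loci extends to an isomorphism of two such open subsets. This proves (1).

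For (3), the condition is necessary by the duality in \eqref{sums}. Conversely, the affine line has polynomial $st$, and an elliptic curve with two real components has polynomial $1+s+t+st$. So the image contains the ring $\Lambda$ of symmetric polynomials. We have $\Z[s,t]=\Lambda\oplus\Lambda s$, and the polynomials satisfying the condition form the submodule $\Lambda\oplus\Lambda(1-st)s$.

Let $Y$ be a maximal real Enriques surface \cite{DIK}. Then $h^{1,0}+h^{0,1}=b_1(Y(\C))=1$. By duality, $\hh(Y)$ is congruent modulo $\Lambda$ to $s+st^2$ or to $t+s^2t$. These are congruent to $\pm(1-st)s$, which completes the proof.
\end{proof}

Two real algebraic sets are \emph{piecewise isomorphic} if they have finite partitions into Zariski locally closed sets that are biregularly isomorphic in pairs. They are \emph{stably} piecewise isomorphic if this holds after multiplying both by the same nonempty real algebraic set.

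\begin{cor}\label{piecewise}
Let $Y$ and $Y'$ be smooth projective varieties with stably piecewise isomorphic real loci. Then they have the same real Hodge numbers. If $Y$ is maximal, then $b_m(Y(\C))\le b_m(Y'(\C))$ for every $m$.
\end{cor}

\begin{proof}
A nonempty real algebraic set has nonzero virtual Poincar\'e polynomial \cite{MP0}, so its polynomial $\hh$ can be cancelled. The second assertion follows from \eqref{sums}.
\end{proof}

A variety $Y$ is a \emph{conjugation space} \cite{HHP} if $Y(\C)$ has no odd cohomology and there are isomorphisms $\kappa:H^{2p}(Y(\C))\to H^p(Y(\R))$, together with a linear choice of equivariant lifts, such that the lift of $x$ restricts to $\kappa(x)\omega^p$ plus terms with lower powers of $\omega$. The map $\kappa$ is then a ring isomorphism \cite{HHP}. The next corollary includes the theorem of Kharlamov and R\u asdeaconu \cite{KR} on wonderful compactifications of real subspace arrangements.

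\begin{cor}
A smooth projective variety whose class in $K_0$ is a polynomial in the class of the affine line is a conjugation space.
\end{cor}

\begin{proof}
Let $f$ be the polynomial. The Poincar\'e polynomial of the complex points modulo 2 also extends to $K_0$ by Bittner's theorem, so it equals $f(u^2)$. Since $\hh(Y)=f(st)$, the variety is maximal and $h^{p,q}=0$ for $p\ne q$. Hence $\cK_{2p}\cap F^p$ maps isomorphically onto both $\Gr^{\cK}_{2p}=H^{2p}(Y(\C))$ and $\Gr_F^p=H^p(Y(\R))$. This gives the lifts and the maps $\kappa$.
\end{proof}

\subsection{Rational weights}

\begin{thm}\label{trace}
Suppose that the class of $X$ in $K_0$ is an integral combination of classes of maximal smooth projective varieties whose complex points have no 2-torsion in their integral cohomology. Then
\begin{align*}
\hh(X;u,u)&=\sum_{k,w}(-1)^{k+w}\dim\Gr^W_wH^k_c(X(\C);\Q)\,u^w,\\
\hh(X;u,-u)&=\sum_{k,w}(-1)^{k+w}\tr\bigl(\sigma\,|\,\Gr^W_wH^k_c(X(\C);\Q)\bigr)\,u^w.
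\end{align*}
\end{thm}

\begin{proof}
Both sides are additive, so we may assume that $X$ is smooth, projective, maximal, and without 2-torsion. The first formula is then \eqref{sums}. For the second we must show that the $(-1)$-eigenspace of $\sigma$ on $H^m(X(\C);\Q)$ has dimension $\sum_{q\ \mathrm{odd}}h^{m-q,q}$.

The Bockstein $Sq^1$ vanishes on $H^*(X(\C))$. So for $x\in H^m_G(X(\C))$ there is a unique class $\theta(x)$ with $Sq^1x=\omega\,\theta(x)$. We have $\theta(\omega y)=\omega(y+\theta(y))$, so $\theta$ descends to $\Gr^\cK_m=H^m(X(\C))$. If $x$ restricts to $x_p\omega^q$ plus lower powers of $\omega$, then $Sq^1x$ restricts to $q\,x_p\omega^{q+1}$ plus lower powers. Thus $\theta$ preserves $F$ and acts on $\Gr_F^{m-q}\Gr^\cK_m$ as multiplication by $q$.

By maximality $\sigma$ acts trivially modulo 2, so $(1-\sigma)/2$ is an idempotent of $H^m(X(\C);\Z_{(2)})$. We claim that $\theta$ is its reduction. Restrict $x$ to the mapping torus of $\sigma$, whose integral cochains form the shifted cone of $1-\sigma$. There $x$ is the reduction of a pair $(\alpha,\beta)$, where $\alpha$ is an integral cocycle and $(1-\sigma)\alpha-d\beta=2\gamma$. Its Bockstein is the class of $(0,\gamma)$, and $[\gamma]=\frac12(1-\sigma)[\alpha]$. The map $\gamma\mapsto(0,\gamma)$ is injective on cohomology modulo 2, again because $\sigma$ acts trivially. This proves the claim.

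The dimension of the $(-1)$-eigenspace is therefore the rank of the idempotent $\theta$, which is the required sum.
\end{proof}

\section{Examples}\label{examples}

\begin{example}
The hyperbola $xy=1$ and the circle $x^2+y^2=1$ both have complex points $\C^*$, and conjugation acts trivially on their cohomology. In both cases the generator of $H^1$ lifts to a class $\xi\in H^1_G$ of weight $2$.

For the hyperbola the points at infinity are real, so $\omega^j\xi$ has a nonzero residue and weight $j+2$. It restricts to $\omega^{j+1}h$, where $h$ is the characteristic function of one branch. By Theorem \ref{main}, the class $h\in H^0$ has weight $1$.

For the circle the points at infinity are conjugate, so multiplication by $\omega$ kills the residue. Thus $\omega^j\xi$ has weight $j+1$ for $j\ge1$, and the generator of $H^1$ of the real circle has weight $1$. So Theorem \ref{main} needs equivariant cohomology, and it fails in small degrees $m$.
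\end{example}

\begin{example}
The hyperboloid $x^2+y^2-z^2=-1$ is maximal. Its complex cohomology is pure, while $H^0$ of its real points has a class of weight $1$. The circle is also maximal, but its real cohomology is pure and its complex cohomology is not. Thus the conclusion of Theorem \ref{degenerate} can fail in either direction if the strata are not maximal.
\end{example}

\begin{example}
Let $Y$ be the blowup of $\mathbb P^3$ along an elliptic quartic curve whose real part consists of two unknotted and unlinked circles in $\R^3$. Let $Y'$ be the blowup along two disjoint conics whose real parts form an isotopic link. Both threefolds are rational, and their real loci are diffeomorphic. In particular they have the same real weight filtration and the same virtual Betti numbers. But
$$
\hh(Y)-\hh(Y')=st\,(s+t-1-st)\ne0.
$$
By Corollary \ref{piecewise}, the real algebraic sets $Y(\R)$ and $Y'(\R)$ are not stably piecewise isomorphic.
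\end{example}

\begin{thebibliography}{99}

\bibitem{BW} O. Benoist, O. Wittenberg, \emph{On the integral Hodge conjecture for real varieties, I}, Invent. Math. 222 (2020).

\bibitem{BFMH} F. Bihan, M. Franz, C. McCrory, J. van Hamel, \emph{Is every toric variety an M-variety?}, Manuscripta Math. 120 (2006).

\bibitem{B} F. Bittner, \emph{The universal Euler characteristic for varieties of characteristic zero}, Compos. Math. 140 (2004).

\bibitem{CG} J. Cirici, F. Guill\'en, \emph{Weight filtration on the cohomology of complex analytic spaces}, arXiv:1403.6805.

\bibitem{DIK} A. Degtyarev, I. Itenberg, V. Kharlamov, \emph{Real Enriques Surfaces}, Lecture Notes in Math. 1746, Springer, 2000.

\bibitem{D} P. Deligne, \emph{Th\'eorie de Hodge II, III}, Publ. Math. IH\'ES 40 (1971) and 44 (1974).

\bibitem{F} E. E. Floyd, \emph{On periodic maps and the Euler characteristics of associated spaces}, Trans. Amer. Math. Soc. 72 (1952).

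\bibitem{GN} F. Guill\'en, V. Navarro Aznar, \emph{Un crit\`ere d'extension des foncteurs d\'efinis sur les sch\'emas lisses}, Publ. Math. IH\'ES 95 (2002).

\bibitem{HHP} J.-C. Hausmann, T. Holm, V. Puppe, \emph{Conjugation spaces}, Algebr. Geom. Topol. 5 (2005).

\bibitem{H} E. Hogle, \emph{Bigraded Poincar\'e polynomials and the equivariant cohomology of Rep$(C_2)$-complexes}, arXiv:2410.01117.

\bibitem{K} I. O. Kalinin, \emph{Cohomology of real algebraic varieties}, J. Math. Sci. 131 (2005).

\bibitem{KR} V. Kharlamov, R. R\u asdeaconu, \emph{Kalinin effectivity and wonderful compactifications}, arXiv:2603.10372.

\bibitem{M} C. May, \emph{A structure theorem for $RO(C_2)$-graded Bredon cohomology}, arXiv:1804.03691.

\bibitem{MP0} C. McCrory, A. Parusi\'nski, \emph{Virtual Betti numbers of real algebraic varieties}, arXiv:math/0210374.

\bibitem{MP1} C. McCrory, A. Parusi\'nski, \emph{The weight filtration for real algebraic varieties}, arXiv:0807.4203.

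\bibitem{MP2} C. McCrory, A. Parusi\'nski, \emph{The weight filtration for real algebraic varieties II: Classical homology}, arXiv:1202.3129.

\bibitem{P} N. Proudfoot, \emph{The equivariant Orlik--Solomon algebra}, J. Algebra 305 (2006).

\bibitem{R} R. Ruimy, \emph{The weight filtration on real singular homology is motivic}, arXiv:2510.13379.

\bibitem{SY} K. Shaw, C. H. Yuen, \emph{Filtrations of tope spaces of oriented matroids}, arXiv:2501.11295.

\bibitem{T} B. Totaro, \emph{Topology of singular algebraic varieties}, Proc. ICM Beijing 2002, vol. II.

\end{thebibliography}

\end{document}
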